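\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,array}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\NS}{\mathrm{NS}_{\mathbb R}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\eps}{\epsilon}
\renewcommand{\arraystretch}{1.25}

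\begin{document}

\title[Stability of the tangent bundle on del Pezzo surfaces]{Stability of the tangent bundle on del Pezzo surfaces\\ for all divisorial stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find every divisorial Bridgeland stability condition for which the tangent bundle of a del Pezzo surface is stable or semistable. Both the polarization and the $B$-field are arbitrary. After a change of variables, the semistable region is given by an explicit rational polyhedron that does not depend on the moduli of the surface. This extends a theorem of Collins, Lo, Shi and Yau, who treat the anticanonical ray with zero $B$-field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mirror symmetry suggests that solvability of the Leung--Yau--Zaslow (LYZ) equation \cite{LYZ} on a vector bundle is related to its Bridgeland stability. On a surface, the relevant stability conditions are the divisorial ones $\sigma_{\omega,B}$, which depend on an ample class $\omega$ and a $B$-field. Their stable line bundles were studied by Arcara--Miles \cite{AM} and Mizuno--Yoshida \cite{MY}, and have now been characterized on every surface by M\"akel\"a \cite{Mak}. Much less is known in higher rank.

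Collins, Lo, Shi and Yau \cite{CLSY1,CLSY2} took up the case of the tangent and cotangent bundles. Let $X=X_n$ be the blow-up of $\PP^2$ at $n\le 8$ points in general position, with canonical class $K$, degree $d=9-n$ and tangent bundle $T$. The main theorem of \cite{CLSY2} says that $T$ is $\sigma_{-tK,0}$-semistable exactly for $t\ge t_0$, where $t_0^2=\frac12$ for $n=1$, $t_0^2=\frac27$ for $n=2$, and $t_0=0$ otherwise. This concerns one ray in a space of dimension $2n+2$.

\smallskip
\noindent\textbf{Question.} For which pairs $(\omega,B)$ is $T$ stable, or semistable, with respect to $\sigma_{\omega,B}$?
\smallskip

We answer this question completely. A \emph{marking} of $X$ is a basis $l,e_1,\dots,e_n$ of $\operatorname{Pic}X$ coming from a birational morphism to $\PP^2$. For a marking we put
\[
f=l-e_1,\qquad q=2l-e_1-e_2,\qquad h=3l-e_1 .
\]
We write $\deg D=-KD$, and for a class called $N$ we always write $y=\deg N$. For $n\geq1$ let
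\[
\Cc=\{N\in\NS(X): Ne\ge0 \text{ for all exceptional curves } e,\ \ N(K+4f)\ge0\text{ for all markings}\}.
\]
Let $\sP\subseteq\Cc$ be the polyhedron cut out by the inequalities in Table \ref{tab:ineq}, imposed for all markings.

\begin{table}[htbp]
\small\centering
\caption{The inequalities defining $\sP$ inside $\Cc$.}\label{tab:ineq}
\begin{tabular}{cl}
\hline
$d$ & inequalities\\ \hline
$5,6,7,8$ & none\\
$4$ & $y\ge\frac43$,\quad $y+Nl\ge2$,\quad $Nl+Nf\ge1$\\
$3$ & $y\ge\frac{12}5$,\quad $y+2Nf\ge4$\\
$2$ & $y\ge3$,\quad $y+2Nl\ge6$\\
$1$ & $y\ge\frac{10}3$,\quad $y+2Nq\ge8$,\quad $3y+2Nl\ge14$,\quad $y+2Nf\ge\frac{16}3$\\ \hline
\end{tabular}
\end{table}

When $\omega(-K-2B)>0$, define
\begin{equation}\label{eq:N}
N(\omega,B)=\tfrac12K-B-\rho\,\omega,\qquad\text{where}\quad \rho=\frac{\ch_2^B(T)-\omega^2}{\omega(-K-2B)}
\end{equation}
is the Bridgeland slope of $T$.

\begin{thm}\label{thm:main}
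Let $X=X_n$ with $1\le n\le8$, and let $\omega,B\in\NS(X)$ with $\omega$ ample.
\begin{enumerate}
\item[(i)] If $\omega(-K-2B)>0$, then $T$ is $\sigma_{\omega,B}$-semistable if and only if $N(\omega,B)\in\sP$. It is stable if and only if $N(\omega,B)\in\inte\sP$.
\item[(ii)] If $\omega(-K-2B)=0$, then $T$ is $\sigma_{\omega,B}$-semistable if and only if $\omega\in\Cc$. It is stable if and only if $\omega\in\inte\Cc$.
\item[(iii)] If $\omega(-K-2B)<0$, the criteria in {\rm(i)} hold with $N(\omega,-K-B)$ in place of $N(\omega,B)$.
\end{enumerate}
\end{thm}

The two remaining del Pezzo surfaces, $\PP^2$ and $\PP^1\times\PP^1$, are treated in Remark \ref{rem:rest}. A destabilizing subobject for each inequality is given in Proposition \ref{prop:nec}. For $B=0$, which is the case of the untwisted LYZ equation, only exceptional curves and conic bundles matter.

\begin{cor}\label{cor:B0}
Let $X=X_n$ with $1\le n\le 8$ and let $\omega$ be any K\"ahler class. Then $T$ is $\sigma_{\omega,0}$-semistable if and only if
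\[
(2\omega^2+3n-3)\,\omega e\ \ge\ \deg\omega
\qquad\text{and}\qquad
(2\omega^2+3n-3)\,\omega(K+4f)\ \ge\ (n-1)\deg\omega
\]
for all exceptional curves $e$ and all markings. It is stable if and only if all these inequalities are strict.
\end{cor}

For $\omega=-tK$ the first inequality reads $t^2\ge 2-12/d$. The second is the same condition if $n\ge2$, and is an equality if $n=1$. This recovers the theorem of \cite{CLSY2}. Our proof uses neither that theorem nor any computer calculation.

The destabilizers attached to exceptional curves and conic bundles appear in \cite{CLSY2} for $n=1,2$, and Lemma \ref{lem:up} is a variant of the going-up lemma there. Slope stability of $T$ was studied by Fahlaoui \cite{Fah} for the anticanonical polarization, and by Hering--Nill--S\"u\ss{} \cite{HNS} for all polarizations on toric surfaces. The reduction from $(\omega,B)$ to $N$ is an instance of Li's real reduction \cite{Li}, which generalizes Bertram's nested wall theorem. Proving semistability through vanishing of cohomology goes back to Faltings \cite{Fal}; see \cite{CHW} for its use on $\PP^2$. We apply this idea to the factors of three filtrations of $T$, at finitely many values of $N$, and then use convexity.

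\subsection*{Organization of this paper}
Section 2 shows that stability depends only on $N$. Section 3 proves that the inequalities are necessary and develops the tools for the converse, which is proved in Section 4. Appendix A lists the line bundles used in that proof.

\section{Preliminaries}

\subsection{Bridgeland stability conditions}\label{ss:stab}
We work over $\mathbb C$, write $r$ for the rank, and put $\ch^B=e^{-B}\ch$. We identify a line bundle with its class. Let $\Fc_{\omega,B}$ consist of the torsion-free sheaves whose Harder--Narasimhan (HN) factors have $\mu_\omega\le\omega B$. Let $\Tc_{\omega,B}$ consist of the sheaves whose HN factors have $\mu_\omega>\omega B$, torsion sheaves having slope $\infty$. The stability condition $\sigma_{\omega,B}$ of \cite{Br,AB} has heart and central charge
\[
\Coh^{\omega,B}=\langle\Fc_{\omega,B}[1],\Tc_{\omega,B}\rangle,\qquad Z_{\omega,B}=-\ch_2^B+\tfrac12\omega^2r+i\,\omega\ch_1^B .
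\]
Stability is understood up to shift. We use the following standard facts.
\begin{enumerate}
\item[(S1)] The map $(\omega,B)\mapsto\sigma_{\omega,B}$ is defined and continuous for real classes \cite[Theorem 6.10]{MS}. In particular, semistability of an object is a closed condition on $(\omega,B)$.
\item[(S2)] A vector bundle with $\mu_\omega=\omega B$ is $\sigma_{\omega,B}$-(semi)stable if and only if it is $\mu_\omega$-(semi)stable. This is because the objects of phase one are those whose $H^{-1}$ is $\mu_\omega$-semistable of slope $\omega B$ and whose $H^0$ has finite length.
\item[(S3)] If $\Im Z_{\omega,B}(E)\neq0$, then $E$ is $\sigma_{\omega,B}$-(semi)stable if and only if $R\mathcal Hom(E,\OO(K))[1]$ is $\sigma_{\omega,K-B}$-(semi)stable \cite{Mar}.
\end{enumerate}

\subsection{The class $N$}
Until Remark \ref{rem:rest} we assume $1\le n\le8$. We have $T\cong\Omega_X(-K)$ and $\ch(T)=(2,-K,\frac32(d-8))$. Hence
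\begin{equation}\label{eq:RR}
\chi(T(D))=(D-K)^2+d-10,\qquad \ch_2^B(T)=(B+\tfrac12K)^2-\delta,\qquad \delta:=12-\tfrac54d .
\end{equation}
For $N\in\NS(X)$ put
\[
\xi=N-K,\qquad B_N=\tfrac12K-N,\qquad R_N=\xi^2-\delta=N^2+2y-12+\tfrac94d ,
\]
and define a linear function on the Grothendieck group by
\begin{equation}\label{eq:theta}
\theta_N=\ch_2^{B_N}-\tfrac12R_N\,r=\chi+Nc_1+\left(5-d-\tfrac y2\right)r .
\end{equation}
It vanishes on $T$, and it is affine in $N$:
\begin{equation}\label{eq:affine}
\theta_{N+H}=\theta_N+H\left(c_1+\tfrac r2K\right).
\end{equation}

Let $U=\{N: R_N>0,\ \deg\xi>0\}$. For $N\in U$ consider the connected set
\[
S_N=\{(\omega,\,B_N-\rho\omega):\ \omega\text{ ample},\ \rho\in\mathbb R,\ (1+\rho^2)\omega^2=R_N\}.
\]
On $S_N$ we have $\theta_N=-\Re Z_{\omega,B}-\rho\,\Im Z_{\omega,B}$. For every ample $H$, the set $S_N$ contains a pair $(tH,B_N)$.

Suppose $b=-\frac12K-B$ satisfies $b\omega>0$, and let $N=N(\omega,B)$. We claim that $N\in U$ and $(\omega,B)\in S_N$. Indeed, $\xi=b-\rho\omega$ and $2\rho\, b\omega=b^2-\delta-\omega^2$, so $R_N=(1+\rho^2)\omega^2$. Also, by the Hodge index theorem,
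\[
2(b\omega)(\xi\omega)=2(b\omega)^2-b^2\omega^2+\omega^2(\delta+\omega^2)>0 .
\]
So $\xi$ lies in the positive cone, which proves the claim.

For $(\omega,B)\in S_N$, replace $Z_{\omega,B}$ by $-\theta_N+i\,\Im Z_{\omega,B}$. This changes neither the heart nor the (semi)stable objects. Let $\cP_{\omega,B}$ be the resulting slicing.

\begin{lem}\label{lem:indep}
The categories $\cP_{\omega,B}(\le\frac12)$ and $\cP_{\omega,B}(\ge\frac12)$ do not depend on $(\omega,B)\in S_N$.
\end{lem}

\begin{proof}
By (S1) it is enough to compare two of these slicings $\cP,\cP'$ at distance less than $\frac18$. Let $E\in\cP(\phi)$ with $\phi\le\frac12$, and suppose its first $\cP'$-HN factor $E_1$ has phase greater than $\frac12$. Then $\phi>\frac38$, so all $\cP'$-HN factors of $E$ lie in $\cP((\frac18,\frac34))$. Thus $E_1$ is a subobject of $E$ in $\cP((0,1])$ with $\theta_N(E_1)>0$. This contradicts the semistability of $E$. The other case is symmetric.
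\end{proof}

We call $T$ \emph{$N$-semistable} if it lies in the common category $\cP_{\omega,B}(\frac12)$, and \emph{$N$-stable} if it is simple there. This is equivalent to $\sigma_{\omega,B}$-(semi)stability for any one pair in $S_N$.

From now on $\mu=\mu_{-K}$, and we write
\[
\Tc_N=\Tc_{-K,B_N},\qquad \Fc_N=\Fc_{-K,B_N},\qquad \Bc_N=\Coh^{-K,B_N},\qquad \tau=\deg B_N=-y-\tfrac d2 .
\]

\begin{lem}\label{lem:HN}
Let $N\in U$. Suppose $T$ lies in $\Tc_N$ and is not $N$-semistable. Then there are a torsion-free sheaf $A\in\Tc_N$ with $\theta_N(A)>0$ and a morphism $u\colon A\to T$ such that:
\begin{enumerate}
\item[(a)] $\ker u\in\Fc_{H,B_N}$ for every ample $H$;
\item[(b)] $\theta_N(E)\ge0$ if $E$ is a $\mu$-stable quotient of $A$ of minimal slope, or a saturated $\mu$-stable subsheaf of $\ker u$ of maximal slope.
\end{enumerate}
\end{lem}

\begin{proof}
The HN filtration of $T$ gives $0\to A\to T\to Q\to0$ in $\Bc_N$, with $0\ne A\in\cP(>\frac12)$ and $Q\in\cP(\le\frac12)$. By the cohomology sequence, $A$ is a torsion-free sheaf and $\ker u=H^{-1}(Q)$. If $S\in\Tc_{H,B_N}$, then $\Hom(S,\ker u)=\Hom(S[1],Q)=0$ by Lemma \ref{lem:indep}. This proves (a). In (b), either $E$ is a quotient of $A$ in $\Bc_N$, or $E[1]$ is a subobject of $Q$ in $\Bc_N$.
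\end{proof}

\section{General bounds for the outermost walls}

\subsection{Three filtrations of the tangent bundle}
Let $\pi\colon X\to Y$ contract disjoint exceptional curves with sum $E$. Then $\pi^*T_Y(-E)\subset T\subset\pi^*T_Y$, and $T/\pi^*T_Y(-E)$ is the direct sum of the sheaves $\OO_e(-1)$ over the contracted curves $e$. We write $e_{ij\cdots}=e_i+e_j+\cdots$ and put
\[
E'=e_2+\dots+e_n,\qquad L_0=l-E',\qquad L_1=l+e_1-E'=-K-2f,\qquad L_2=2f-E'.
\]
We use three choices of $Y$.
\begin{enumerate}
\item[($l$)] $Y=\PP^2$, contracting $e_1,\dots,e_n$. Projection from the first point gives $0\to L_0\to G\to L_2\to0$, where $G=\pi^*T_Y(-E)$.
\item[($h$)] $Y=X_1$, contracting $e_2,\dots,e_n$. The ruling gives $0\to L_1\to\pi^*T_Y(-E)\to L_2\to0$.
\item[($q$)] $Y=\PP^1\times\PP^1$ for $n\ge2$, with rulings $f$ and $g=l-e_2$, so that $q=f+g$. The contracted curves are $\eps_1=l-e_{12}$ and $\eps_i=e_{i+1}$ for $2\le i<n$. Here $\pi^*T_Y(-E)$ is the direct sum of $L_1=2g-\sum\eps_i$ and $2f-\sum\eps_i$.
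\end{enumerate}
From \eqref{eq:theta} we get
\begin{equation}\label{eq:values}
\begin{gathered}
\theta_N(\OO_e(-1))=Ne,\qquad \theta_N(L_1)=-\tfrac12N(K+4f),\\
\theta_N(\OO(-P))=\tfrac12(P^2-\deg P)+6-d-NP-\tfrac y2 .
\end{gathered}
\end{equation}

\subsection{The cone $\Cc$}
The Weyl group $W$ of $X$ permutes the markings transitively, so it preserves $\Cc$, $\sP$ and $U$. Let $n\ge3$, and put $k_j=3l-e_1-\dots-e_{9-j}$ for $d\le j\le6$. A class $al-\sum b_ie_i$ is \emph{dominant} if $b_1\ge\dots\ge b_n$ and $a\ge b_1+b_2+b_3$. Every $W$-orbit contains a dominant class. A dominant class is a real multiple of $K$ plus a nonnegative combination of $f$, $l$, $q$ and the $k_j$. The next lemma is classical; see \cite{Ko}.

\begin{lem}\label{lem:dom}
Let $N$ be dominant. If $\deg N_0=\deg N$ and $N_0\varpi\le N\varpi$ for all $\varpi\in\{f,l,q,k_j\}$, then $N\in\conv(WN_0)$.
\end{lem}

\begin{proof}
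Otherwise some class $M$ has $NM<(wN_0)M$ for all $w\in W$. The dominant member of $WM$ minimizes the product with $N$, so we may take $M$ dominant. But then the hypothesis gives $N_0M\le NM$.
\end{proof}

Let $N\in\Cc$ be dominant, and write $a=Nl$, $b=Nf$, $c=Nq$. Since $N$ is nef and dominant and $N(K+4f)\geq0$,
\begin{equation}\label{eq:abc}
y\le3a,\qquad y\le2a+b,\qquad y\le a+c,\qquad y\le4b\le2c .
\end{equation}
For real numbers $a_0,b_0$ define
\begin{equation}\label{eq:N0}
N_0=\alpha l+\beta q+\gamma h,\qquad \alpha=4b_0-y,\quad\beta=2a_0+b_0-y,\quad\gamma=y-a_0-2b_0 .
\end{equation}
Then $N_0l=a_0$, $N_0f=b_0$, $N_0q=y-a_0$, and $N_0k_j=\deg N_0=y\le Nk_j$. Hence
\begin{equation}\label{eq:hull}
b_0\le b\ \text{ and }\ y-c\le a_0\le a\quad\Longrightarrow\quad N\in\conv(WN_0).
\end{equation}
By \eqref{eq:abc}, the choice
\begin{equation}\label{eq:choice}
a_0=\min\left(a,\tfrac y2\right),\qquad b_0=\min\left(b,\tfrac{y-a_0}2\right)
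\end{equation}
satisfies the hypothesis of \eqref{eq:hull} and has $\alpha,\beta,\gamma\ge0$.

\begin{prop}\label{prop:slope}
The cone $\Cc$ is generated by the classes $l$, $h$ and (if $n\ge2$) $q$ of all markings. For ample $H$, the bundle $T$ is $\mu_H$-semistable if and only if $H\in\Cc$, and $\mu_H$-stable if and only if $H\in\inte\Cc$.
\end{prop}

\begin{proof}
Each of $l,q,h$ is the pullback of a polarization of $Y$ for which $T_Y$ is semistable. A rank one subsheaf $I\subset T$ pushes forward to a subsheaf of $T_Y$. Hence $H(c_1(I)+\frac12K)\le0$ for $H=l,q,h$. Taking for $I$ the bundles $L_1$ of all markings shows that $l,q,h\in\Cc$.

For $n\ge3$ these classes generate $\Cc$ by \eqref{eq:choice}. For $n\le2$ take $b_1\ge b_2$, with $b_2=0$ if $n=1$, and use
\[
al-b_1e_1-b_2e_2=(a-3b_1+b_2)l+b_2q+(b_1-b_2)h .
\]
So $H(c_1(I)+\frac12K)\le0$ on $\Cc$. The inequality is strict on $\inte\Cc$, because $K$ is not divisible by $2$. The converse statements follow from $L_1\subset T$.
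\end{proof}

Since $-K\in\Cc$ and $\mu(T)-\tau=\deg\xi$, we have $T\in\Tc_N$ for all $N\in U$.

\begin{lem}\label{lem:up}
Let $N\in U$ and $H\in\inte\Cc$.
\begin{enumerate}
\item[(a)] If $u\colon A\to T$ is a morphism of sheaves with $\ker u\in\Fc_{H,B_N}$, then $H(c_1(A)+\frac{r(A)}2K)\le0$. If equality holds and $A\ne0$, then $u$ is injective with cokernel of finite length.
\item[(b)] If $T$ is $N$-semistable, then it is $(N+H)$-stable.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The kernel contributes at most $-r(\ker u)\,H\xi$, and $H\xi>0$. Apply Proposition \ref{prop:slope} to the image.

(b) We have $R_{N+H}>H^2$, so $S_{N+H}$ contains a pair $(tH,B_N)$, with $\rho=-1/t$. Thus both notions can be tested in $\Coh^{H,B_N}$. Let $A$ be a nonzero proper subobject of $T$ in this heart. By (a) and \eqref{eq:affine}, $\theta_{N+H}(A)\le\theta_N(A)\le0$. If the first inequality is an equality, then $T/A$ has finite length, and so the second is strict.
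\end{proof}

\subsection{Destabilizing subobjects}

\begin{lem}\label{lem:side}
Let $N\in U$, let $L$ be a line bundle with $\theta_N(L)\ge0$, and put $m=-\frac12K-L$. If $m^2<\delta$, then $L\in\Tc_N$. If $m^2>\delta$ and $\deg m>0$, then $L\in\Fc_N$.
\end{lem}

\begin{proof}
The class $w=L-B_N=\xi-m$ has $w^2\ge R_N>0$, so $w$ or $-w$ lies in the positive cone. If $-w$ does, then $L\in\Fc_N$ and $m^2>\xi^2>\delta$. If $w$ does, then $L\in\Tc_N$. If in this case $m$ is also in the positive cone, then $m^2<\xi^2-w^2\le\delta$.
\end{proof}

\begin{prop}\label{prop:nec}
Let $N\in U$. If $T$ is $N$-semistable then $N\in\sP$. If $T$ is $N$-stable then $N\in\inte\sP$.
\end{prop}

\begin{proof}
Take an inequality defining $\sP$ that fails at $N$ or is an equality there. We give a nonzero proper subobject $A$ of $T$ in $\Bc_N$ such that $\theta_N(A)$ is a positive multiple of the right side minus the left side. All values of $\theta_N$ come from \eqref{eq:values}.

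\emph{Exceptional curves.} We have $T|_e=\OO_e(2)\oplus\OO_e(-1)$. Let $A=\ker(T\to\OO_e(-1))$, so that $\theta_N(A)=-Ne$. It is an extension of a torsion sheaf by the $\mu$-semistable bundle $T(-e)$. Since $\mu(T(-e))-\tau=\deg\xi-1>\sqrt{d\delta}-1>0$, we have $A\in\Tc_N$.

\emph{Line bundles.} The following are subsheaves of $T$ with $m^2<\delta$. They are subobjects by Lemma \ref{lem:side}.
\begin{center}\small
\begin{tabular}{cllcl}
\hline
$d$ & $A$ & $2\theta_N(A)$ & $m^2$ & reason for $A\subset T$\\ \hline
any & $L_1$ & $-N(K+4f)$ & $\frac d4-4$ & filtration ($h$)\\
$3$ & $\OO(-f)$ & $4-y-2Nf$ & $11/4$ & $L_1+f$ is an exceptional curve\\
$2$ & $\OO(-l)$ & $6-y-2Nl$ & $9/2$ & $\chi(T(l))=1$ and $H^2(T(l))=0$\\
$1$ & $\OO(K)$ & $10-3y$ & $9/4$ & the pencil $|-K|$ gives a section of $\Omega_X(-2K)$\\
$1$ & $\OO(-q)$ & $8-y-2Nq$ & $25/4$ & $L_1+q$ is an exceptional curve\\ \hline
\end{tabular}
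\end{center}

In the remaining cases $\tau<-3$. For $d=2,3,4$ this follows from $\tau<\frac d2-\sqrt{d\delta}$, and for $d=1$ we may now assume $y\ge\frac{10}3$. So $\Tc_N$ contains all line bundles of degree at least $-3$. Recall that it is closed under quotients and extensions.

\emph{Rank two.} For $d=4$ let $C=2l-e_{12345}$, an exceptional curve. The subsheaf $G(-C)\subset T$ has factors $\OO(-f)$ and $\OO(-e_1)$, and its $\theta_N$ is $2-y-Nl$. The preimage of $L_2(-C)$ in filtration ($h$) has factors $L_1$ and $\OO(-e_1)$, and its $\theta_N$ is $1-Nl-Nf$.

For $d=2$ let $\phi\colon X\to\PP^2$ be the anticanonical double cover. The subsheaf $\phi^*(\Omega_{\PP^2}(1))\subset T$ is the cokernel of $\OO(2K)\to\OO(K)^{3}$, and its $\theta_N$ is $6-2y$.

\emph{Rank three.} We construct sequences $0\to L\to A\to T\to0$ with $A\in\Tc_N$ and $L$ as follows. Then $\theta_N(A)=\theta_N(L)$, and $L\in\Fc_N$ by Lemma \ref{lem:side}. So $A$ is a subobject of $T$ with quotient $L[1]$.
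\begin{center}\small
\begin{tabular}{cllcc}
\hline
$d$ & $L$ & $2\theta_N(L)$ & $m^2$ & $\delta$\\ \hline
$4$ & $K$ & $4-3y$ & $9$ & $7$\\
$3$ & $2K$ & $12-5y$ & $75/4$ & $33/4$\\
$1$ & $K-l$ & $14-3y-2Nl$ & $49/4$ & $43/4$\\
$1$ & $K-3f$ & $16-3y-6Nf$ & $81/4$ & $43/4$\\ \hline
\end{tabular}
\end{center}
In the first and third rows, $\deg L=-4$ and $\chi(T,L)=L^2+d-10<0$. Let $A$ be a nonsplit extension, and suppose it has a nonzero quotient $E\in\Fc_N$. Then $L\to E$ is nonzero, and $E/L$ is a quotient of $T$, so $\deg E\ge-4$. As $\mu(E)<-3$, the sheaf $E$ has rank one and degree $-4$. Hence $E=L$ and the extension splits, a contradiction.

In the second row take $A=\Omega_{\PP^3}(1)|_X$, a quotient of $\OO(K)^6$.

In the fourth row let $\pi\colon X\to\PP^1$ be the conic bundle $|f|$. The rank three bundle $\mathcal E=\pi_*\OO(-K)$ has $h^0(\mathcal E)=2$ and $h^1(\mathcal E)=h^0(\mathcal E(-1))=0$, so $\mathcal E=\OO^2\oplus\OO(-1)$. The surface $X$ is a divisor in $\PP(\mathcal E)$. Take $A=\Omega_{\PP(\mathcal E)}|_X(-K)$, which has $c_1(A)=-3f$. It is an extension of $\Omega_{\PP(\mathcal E)/\PP^1}|_X(-K)$ by $L_1$. By the Koszul complex, the former is a quotient of $\pi^*\Lambda^2\mathcal E\otimes\OO(K)=\OO(K)\oplus\OO(K-f)^2$. So $A\in\Tc_N$.
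\end{proof}

\subsection{Test classes}
For the converse we need upper bounds for $\theta_v(A)$ at certain classes $v$. Some of these lie outside $U$ and define no divisorial stability condition. We therefore use a notion that involves only sheaves.

\begin{defn}
Let $\Dc$ be a set of integral classes. A morphism of sheaves $u\colon A\to E$ is \emph{$\Dc$-admissible} if $H^2(A(D))=0$ and $H^0((\ker u)(D))=0$ for all $D\in\Dc$. Let $\Sigma(E,\Dc)$ be the set of linear functions $\vartheta$ on the Grothendieck group such that $\vartheta(E)=0$, and $\vartheta(A)\le0$ for all $\Dc$-admissible $A\to E$.
\end{defn}

The set $\Sigma(E,\Dc)$ is convex and grows with $\Dc$. For $r(E)>0$, let $\theta^E_v$ be the function of the form $\chi+vc_1+\text{const}\cdot r$ that vanishes on $E$. It is affine in $v$, and it equals $\theta_v$ if $\theta_v(E)=0$.

\begin{lem}\label{lem:test}\
\begin{enumerate}
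\item[(a)] If $E$ is torsion-free of rank one and $h^0(E(D))=\chi(E(D))$, then $\theta^E_D\in\Sigma(E,\{D\})$.
\item[(b)] Let $v=\sum\lambda_iD_i$ be a convex combination of integral classes orthogonal to an exceptional curve $e$. If $\sum\lambda_i\chi(T(D_i))\ge0$, then $\theta_v\in\Sigma(\OO_e(-1),\{D_i\})$.
\item[(c)] Let $0\to E_1\to E\to E_2\to0$ be exact. Suppose $H^0(K+D_2-D_1)=0$ for all $D_1\in\Dc_1$ and $D_2\in\Dc_2$. Then $\Sigma(E_1,\Dc_1)\cap\Sigma(E_2,\Dc_2)\subseteq\Sigma(E,\Dc_1\cup\Dc_2)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $u\colon A\to E$ is $\{D\}$-admissible, then $\chi(A(D))\le h^0(A(D))\le h^0(E(D))$.

(a) We have $\theta^E_D(A)=\chi(A(D))-r(A)\,h^0(E(D))$, which is at most $0$ if $r(A)\ge1$. If $r(A)=0$, then $u=0$ and $h^0(A(D))=0$.

(b) We have $\theta_v(A)=\sum\lambda_i\big(\chi(A(D_i))-\frac{r(A)}2\chi(T(D_i))\big)$ and $\chi(A(D_i))\le h^0(\OO_e(-1))=0$.

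(c) Let $u\colon A\to E$ be $(\Dc_1\cup\Dc_2)$-admissible. Consider the class of sheaves $S$ with $H^2(S(D_1))=0$ for all $D_1\in\Dc_1$. It is closed under quotients and extensions, and by Serre duality it contains $\OO(-D_2)$ for all $D_2\in\Dc_2$. Let $A_1$ be the largest subsheaf of $u^{-1}(E_1)$ in this class. Then $A_1\to E_1$ is $\Dc_1$-admissible. By maximality, no $\OO(-D_2)$ has a nonzero map to $u^{-1}(E_1)/A_1$. So $A/A_1\to E_2$ is $\Dc_2$-admissible. Now add the inequalities for $A_1$ and $A/A_1$.
\end{proof}

\section{Precise bounds for the outermost walls}

In this section we prove Theorem \ref{thm:main}. Let $V$ be the union of the $W$-orbits of the classes in Table \ref{tab:vert}, and let $y_1$ be as in that table. We call $N$ \emph{low} if $N\in U\cap\inte\sP$ and $y\le y_1$. The main step is to prove that $T$ is $N$-semistable for low $N$.

\begin{table}[htbp]
\small\centering
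\caption{The classes at which $\theta_v(A)$ is estimated.}\label{tab:vert}
\begin{tabular}{clcl}
\hline
$d$ & classes $v$ & $y_1$ & test degrees\\ \hline
$\ge5$ & $0$ & $1$ & $0$\\
$4$ & $\frac12l,\ \ \frac13q,\ \ \frac15h$ & $2$ & $1,2,3$\\
$3$ & $\frac45l,\ \ \frac23q,\ \ \frac13h$ & $3$ & $2,3$\\
$2$ & $\frac65l,\ \ \frac34q,\ \ \frac37h$ & $4$ & $3,4$\\
$1$ & $\frac{14}{11}l,\ \ q,\ \ \frac49h,\ \ v_0=\frac13(k_4+q+f)$ & $4$ & $3,4$\\ \hline
\end{tabular}
\end{table}

Let $\Dc_X$ be the set of all integral classes whose degree is a test degree. For $d=1$ we add to $\Dc_X$ the classes $4f$ of all markings.

\begin{prop}\label{prop:cover}
Every low class $N$ lies in $\conv(V)+\Cc$.
\end{prop}

\begin{proof}
We may assume that $d\le4$ and $N$ is dominant. Write $\lambda_1l,\lambda_2q,\lambda_3h$ for the classes in Table \ref{tab:vert}. It suffices to choose $(a_0,b_0)$ as in \eqref{eq:hull} such that $\alpha,\beta,\gamma\ge0$ in \eqref{eq:N0} and
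\[
\kappa:=\alpha/\lambda_1+\beta/\lambda_2+\gamma/\lambda_3\ge1 .
\]
For each choice below, the conditions other than $\kappa\ge1$ follow from \eqref{eq:abc}.

For $d=4$ and $d=2$ use \eqref{eq:choice}. If $d=4$, then $\kappa=a_0+b_0=\min(a+b,\frac{y+a}2,\frac{3y}4)$. If $d=2$, then $\kappa=\frac16(y+2a_0)$. For $d=3$ take $b_0=\min(b,\frac y3)$ and $a_0=\min(a,y-2b_0)$, so that $\kappa=\frac14(y+2b_0)$. In all three cases $\kappa\ge1$ by Table \ref{tab:ineq}.

Let $d=1$ and $y\ge\frac{32}9$. There are three cases.
\begin{itemize}
\item If $y-c\le\frac38y\le a$, take $(a_0,b_0)=(\frac38y,\frac14y)$. Then $\kappa=\frac9{32}y\ge1$.
\item If $\frac38y<y-c$, take $(y-c,\frac14y)$. Then $\kappa=\frac18(y+2c)\ge1$.
\item If $a<\frac38y$, take $(a,y-2a)$. Then $\kappa=\frac1{28}(3y+13a)$. Suppose $\kappa<1$. Then $y\ge\frac{32}9$ gives $a<\frac43$, and $y\le3a$ gives $y<\frac{42}{11}$. So $N^2+2y\le a^2+2y<\frac{39}4$, contradicting $N\in U$.
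\end{itemize}

Finally let $d=1$ and $y=\frac{10}3+s$ with $0\le s\le\frac29$. Let $N_0$ now be the class of degree $y$ on the segment from $v_0$ to $\frac49h$. Its products with $f,l,q,k_6,k_5$ are
\[
1-\tfrac s2,\qquad 2-3s,\qquad \tfrac73-\tfrac s2,\qquad 4-2s,\qquad \tfrac{11}3-\tfrac s2 ,
\]
and $N_0k_j=y\le Nk_j$ for $j\le4$. Table \ref{tab:ineq} gives $N_0\varpi\le N\varpi$ for $\varpi=f,l,q$. Since $\xi^2>\frac{43}4$, the Cauchy--Schwarz inequality in $K^\perp$ gives
\[
Nk_j\ge jy-\sqrt{j(j-1)\zeta},\qquad \zeta=(y+1)^2-\tfrac{43}4=\tfrac{289}{36}+\tfrac{26}3s+s^2 .
\]
So the inequalities for $k_6$ and $k_5$ follow from
\[
(16+8s)^2-30\zeta=\tfrac{91}6-4s+34s^2>0,\qquad
(13+\tfrac{11}2s)^2-20\zeta=\tfrac{76}9-\tfrac{91}3s+\tfrac{41}4s^2>0 .
\]
By Lemma \ref{lem:dom}, $N\in\conv(WN_0)\subseteq\conv(V)$.
\end{proof}

\begin{lem}\label{lem:adm}
If $N$ is low, any morphism $u\colon A\to T$ as in Lemma \ref{lem:HN} is $\Dc_X$-admissible.
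\end{lem}

\begin{proof}
We have $\mu_{\max}(\ker u)\le\tau<\mu_{\min}(A)$ and $H^2(A(D))=\Hom(A,\OO(K-D))^*$. So both vanishings hold when $y-\frac d2\le\deg D<y+\frac d2$. This settles $d\ge2$.

Let $d=1$. Then $H^2(A(4f))=0$ for the same reason. If $\OO(-4f)\subset\ker u$, let $H$ tend to $f$ in Lemma \ref{lem:HN}(a). We get $0\le B_Nf=-1-Nf$, which is false. It remains to prove
\[
\mu_{\max}(\ker u)<-4<\mu_{\min}(A).
\]

Suppose not. Since $|\tau+4|\le\frac12$, Lemma \ref{lem:HN}(b) gives a $\mu$-stable sheaf $E$ with $\theta_N(E)\ge0$ whose slope lies between $\tau$ and $-4$. Let $r$ be its rank and $\Delta=c_1^2-2r\,\ch_2$ its discriminant. By the Hodge index theorem,
\[
0\le\frac2r\,\theta_N(E)=\Big(\frac{c_1(E)}r-B_N\Big)^2-\frac\Delta{r^2}-R_N<\frac14-\frac\Delta{r^2}.
\]
Stability and Serre duality give $r^2-\Delta=\chi(E,E)\le1$. Hence $r=1$ and $\Delta=0$, so $E=\OO(-P)$ with $\deg P=4$. We reach a contradiction by showing that
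\[
\theta_N(\OO(-P))=3+\tfrac12P^2-NP-\tfrac y2
\]
is negative for every integral $P$ of degree $4$.

This function of $P$ attains a maximum, as $K^\perp$ is negative definite. If $Pe<0$ for an exceptional curve $e$, replacing $P$ by $P-e-K$ increases it by $3-Pe+Ne-y>0$. So we may take $P$ nef. After changing the marking, $P$ is then a sum of classes among $f,l,q,k_1,\dots,k_4$.

If $P$ is a sum of $1,2,3$ or $4$ classes $k_j$, then $P^2\le4,10,14$ or $16$ respectively. The value is then negative because $Nk_j\ge y>\frac{10}3$. The other possibilities are $P=q$, $l-K$, $k_2+f$, $f-2K$ and $2f$. Their values are at most
\[
4-\tfrac y2-Nq,\quad 7-\tfrac{3y}2-Nl,\quad 6-\tfrac{3y}2-Nf,\quad 9-\tfrac{5y}2-Nf,\quad 3-\tfrac y2-2Nf .
\]
All five are negative on $\inte\sP$.
\end{proof}

\begin{prop}\label{prop:vert}
We have $\theta_v\in\Sigma(T,\Dc_X)$ for every class $v\ne v_0$ in Table \ref{tab:vert}.
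\end{prop}

\begin{proof}
\emph{The case $d\ge5$.} Here $h^0(L_i)=\chi(L_i)=d-5$ for $i=1,2$, and $\chi(T)\ge0$. Apply Lemma \ref{lem:test} to filtration ($h$) with the single class $D=0$.

For $d\le4$ we use the weighted lists of Appendix \ref{app}. There we check that each listed class $D$ and line bundle $L$ satisfy $h^0(L+D)=\chi(L+D)$, so that $\theta^L_D\in\Sigma(L,\{D\})$. To \emph{average} a list means to take its weighted mean and then the mean over all permutations of the curves contracted in the filtration. Each list for $d=2,3,4$ averages to its class $v$.

\emph{The case $2\le d\le4$.} Two test degrees differ by less than $d$, so the hypothesis of Lemma \ref{lem:test}(c) always holds. We use filtration ($l$), ($q$) or ($h$) according as $v$ is a multiple of $l$, $q$ or $h$.

For multiples of $q$ and $h$, the function $\theta_v$ vanishes on all factors by \eqref{eq:values}. Averaging gives $\theta_v\in\Sigma(L,\Dc_X)$ for both line bundle factors $L$. In filtration ($q$), the list for the second summand is obtained by exchanging $f$ and $g$.

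For multiples of $l$ we have $\theta_v(G)=0$. Since $\chi(L_0)=\chi(L_2)$ and $L_2-L_0=l-2e_1$,
\begin{equation}\label{eq:G}
w(l-2e_1)=0\quad\Longrightarrow\quad\theta^G_w=\theta^{L_0}_w=\theta^{L_2}_w .
\end{equation}
This applies to each listed class $D$, so $\theta^G_D\in\Sigma(G,\Dc_X)$. The bundle $G$ does not depend on the order of the $e_i$. So averaging gives $\theta_v\in\Sigma(G,\Dc_X)$.

It remains to treat the factors $\OO_e(-1)$. Take the first list given for $v$. Each class in it is orthogonal to some contracted curve. Average each class only over those permutations that make it orthogonal to $e$. The result is again a convex combination $v=\sum\lambda_iD_i$. Hence $\sum\lambda_i\chi(-\otimes\OO(D_i))=\theta_v+c\,r$ for a constant $c$. Evaluating on $G$ or $L_1$ gives $c\ge0$, and evaluating on $T$ gives $\sum\lambda_i\chi(T(D_i))=2c$. So Lemma \ref{lem:test}(b) applies, and Lemma \ref{lem:test}(c) finishes this case.

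\emph{The case $d=1$, $v=q$.} Use filtration ($q$) with the single class $D=q$. Note that $\chi(T(q))=2$.

\emph{The case $d=1$, $v=\frac49h$.} The differential of the conic bundle $|f|$ gives
\begin{equation}\label{eq:J}
0\to L_1\to T\to J\to0,\qquad J=I_Z(2f),
\end{equation}
where $Z$ consists of the nodes of the seven singular fibres. We have $\chi(J(l))=\chi(J(4f))=0$. Also $H^0(J(4f))=0$, since $Z$ meets seven different fibres. A curve in $|2f+l|$ through $Z$ meets each of $e_2,\dots,e_8$ but has intersection number zero with it. So it contains $E'$, which is impossible because $2f+l-E'$ is a nonzero class of degree $0$. Thus $H^0(J(l))=0$.

As $v=\frac89l+\frac19(4f)$, we get $\theta_v\in\Sigma(J,\{l,4f\})$. The list for $L_1$ averages to $v$. Each class $D$ in it has $\deg(K+l-D)<0$ and $f(K+4f-D)=-2-Df<0$. So Lemma \ref{lem:test}(c) applies to \eqref{eq:J}.

\emph{The case $d=1$, $v=\frac{14}{11}l$.} We use only classes of degree $3$ and $4$. So the hypothesis of Lemma \ref{lem:test}(c) can fail only if $D_2=D_1-K$ with $\deg D_1=3$. Up to permutation, the classes of degree $3$ that we use are $l$ and $E'-e_2-l$. Subtracting $K$ turns them into $l-K$ and $q$.

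By \eqref{eq:G}, $\theta^G_q\in\Sigma(G,\{q\})$. The two other lists for this $v$ both have mean $w=\frac12E'$, without permuting. The list for $L_2$ contains neither $q$ nor $l-K$. So \eqref{eq:G} and Lemma \ref{lem:test}(c) apply to $w$ as well. The class $\frac7{11}q+\frac4{11}w$ averages to $v$. Therefore $\theta_v\in\Sigma(G,\Dc_1)$, where $\Dc_1$ consists of the listed classes and their permutations.

For $\OO_e(-1)$, take the classes $l$, $k_4$ and $l+e_2$ with weights $4$, $3$ and $15$. Average them over the permutations that make them orthogonal to $e$. The result is $v$. The values of $\chi(T(D))$ are $-1$, $4$ and $0$, so Lemma \ref{lem:test}(b) applies. None of these classes is $l-K$ or a permutation of $q$. So Lemma \ref{lem:test}(c) lets us add the factors $\OO_{e_i}(-1)$ one at a time.
\end{proof}

The class $v_0$ requires a vector bundle of rank three. Let $d=1$, and view $X$ as the blow-up of $Y=\PP^1\times\PP^1$ at $p_1,\dots,p_7$, with exceptional curves $\eps_j$. For $1\le i\le4$ let $\Gamma_i$ be the exceptional curve of class $f-\eps_i$. The class $l_i=g+\Gamma_i$ is the class $l$ of some marking. The $\Gamma_i$ are disjoint, so their equations define a vector bundle $F$ by
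\begin{equation}\label{eq:F}
0\to\OO(g)\to\bigoplus_{i=1}^4\OO(l_i)\to F\to0 .
\end{equation}
We have $c_1(F)=3v_0$, and $\chi(T\otimes F)=0$ by \eqref{eq:RR}. Hence $\chi(-\otimes F)=3\theta_{v_0}$.

\begin{lem}\label{lem:F}
On every del Pezzo surface of degree one, $H^0(T\otimes F)=0$.
\end{lem}

\begin{proof}
The class $L_1+l$ is nonzero of degree $0$, and $H^0(J(l))=0$. So $H^0(T(l))=0$ for every marking, by \eqref{eq:J}. We must therefore show that $H^1(T(g))\to\bigoplus H^1(T(l_i))$ is injective.

\emph{Step 1: coordinates.} The members of $|-K|$ are irreducible, so its base point lies on no exceptional curve. Choose coordinates $(x,z)$ on $Y$ in which the base point is $(\infty,\infty)$ and $f$ is the class of $\{x=0\}$. Then the points $p_j=(x_j,z_j)$ are finite, with distinct $x_j$ and distinct $z_j$. The exceptional curve $f+3g-\sum\eps_j$ is a graph $x=\varphi(z)/\psi(z)$ with $\varphi,\psi$ coprime. It misses the base point, so $\deg\varphi\le\deg\psi=3$.

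Put $\Pi(z)=\prod_j(z-z_j)$ and $w_j=\psi(z_j)/\Pi'(z_j)\neq0$. Lagrange interpolation gives
\begin{equation}\label{eq:lag}
\sum_j P(z_j)/\Pi'(z_j)=0\qquad\text{whenever }\deg P\le5 .
\end{equation}
Hence $\sum w_jP(p_j)=0$ for all polynomials $P$ of bidegree at most $(1,2)$. No nonzero such $P$ vanishes at all seven points, so this relation is unique up to scale. Now consider the polynomials of bidegree at most $(2,2)$ without the term $x^2z^2$. They form a space of dimension $8$, which contains the two-dimensional space $H^0(-K)$. So their values at the $p_j$ satisfy a linear relation, and it must be the same one. In particular,
\begin{equation}\label{eq:CB}
\sum_j w_jP(p_j)=0\qquad\text{for all $P$ of bidegree at most }(2,1).
\end{equation}

\emph{Step 2: four linear forms.} A section of $T_Y(g)$ has the form $P_1\partial_x+P_2\partial_z$, with $P_1$ of bidegree at most $(2,1)$ and $P_2(z)$ of degree at most $3$. Evaluation embeds this space of dimension $10$ in $\bigoplus_jT_{Y,p_j}$, because $H^0(T(g))\subseteq H^0(T(l_1))=0$. Let $M$ be the quotient, so $\dim M=4$. For $1\le i\le4$ and $c=(c^j)\in\bigoplus_jT_{Y,p_j}$ put
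\[
m_i(z)=\frac{\varphi(z)/\psi(z)-x_i}{z-z_i},\qquad
\Lambda_i(c)=\sum_jw_j\,\big(dx-m_i(z_j)\,dz\big)(c^j).
\]
The function $\psi m_i$ is a polynomial of degree at most $2$. So $\Lambda_i$ descends to $M$, by \eqref{eq:lag} and \eqref{eq:CB}.

We claim that the $\Lambda_i$ are a basis of $M^*$. Suppose $\sum\gamma_i\Lambda_i=0$. Then $\sum\gamma_i=0$. Also $\sum\gamma_i\psi m_i$ has seven zeros, so it vanishes. That is,
\[
\varphi\sum_i\frac{\gamma_i}{z-z_i}=\psi\sum_i\frac{\gamma_ix_i}{z-z_i}.
\]
After clearing denominators, the sum on the left becomes a polynomial of degree at most $2$ that is divisible by $\psi$. So it is zero, and all $\gamma_i$ vanish.

\emph{Step 3: injectivity.} Suppose $\eta\in H^1(T(g))$ maps to zero in each $H^1(T(l_i))$. Then for each $i$ it is the coboundary of a section $s_i$ of $T(l_i)|_{\Gamma_i}\cong\OO(2)\oplus\OO(-1)$. Such a section is tangent to $\Gamma_i$. So it is the polar part along $\Gamma_i$ of a rational section
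\[
\Phi_i=\frac{(z-z_i)\,u_i(z)}{x-x_i}\,\partial_z,\qquad\deg u_i\le2,
\]
of $T(g)$. Define $c_i\in\bigoplus_jT_{Y,p_j}$ by $c_i^j=\Phi_i(p_j)$ for $j\ne i$, and $c_i^i=-u_i(z_i)\partial_x$.

Let $\Psi=\Psi_1\partial_x+\Psi_2\partial_z$ be regular near $p_j$. Then $\Phi_i+\Psi$ has no pole along $\eps_j$ if and only if $c_i^j+\Psi(p_j)=0$. This is clear for $j\ne i$. For $j=i$, use the coordinates $s=x-x_i$ and $t=(z-z_i)/s$, in which the polar part is
\[
s^{-1}\big(t\,u_i(z_i)-t\,\Psi_1(p_i)+\Psi_2(p_i)\big)\partial_t .
\]

Since $s_i$ and $s_k$ have the same coboundary, $T(g+\Gamma_i+\Gamma_k)$ has a section with polar parts $s_i$ and $-s_k$. It equals $\Phi_i-\Phi_k+\Psi$ for some $\Psi\in H^0(T_Y(g))$. So all the $c_i$ have the same image in $M$. On the other hand, \eqref{eq:CB} gives
\[
\Lambda_i(c_i)=-\sum_jw_j\,u_i(z_j)=0 .
\]
By Step 2 the common image is zero. Hence some $\Phi_1+\Psi$ is a section of $T(l_1)$. As $H^0(T(l_1))=0$, we get $s_1=0$ and $\eta=0$.
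\end{proof}

\begin{cor}\label{cor:v0}
For $d=1$ we have $\theta_{v_0}\in\Sigma(T,\Dc_X)$.
\end{cor}

\begin{proof}
Let $u\colon A\to T$ be $\Dc_X$-admissible. By \eqref{eq:F}, the bundle $F$ is an extension of a line bundle of degree $4$ by $\OO(l_1)\oplus\OO(l_2)$. Hence $H^2(A\otimes F)=0$ and $H^0(\ker u\otimes F)=0$. So $3\theta_{v_0}(A)=\chi(A\otimes F)\le h^0(T\otimes F)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (ii) follows from (S2) and Proposition \ref{prop:slope}. Part (iii) follows from (i) and (S3), since $T^*(K)\cong T(2K)$. By Section 2 and Proposition \ref{prop:nec}, it remains to prove that $T$ is $N$-stable on $U\cap\inte\sP$ and $N$-semistable on $U\cap\sP$.

Let $N$ be low, and suppose $T$ is not $N$-semistable. Take $u\colon A\to T$ as in Lemma \ref{lem:HN}. By Proposition \ref{prop:cover} we can write $N=v+H$ with $v\in\conv(V)$ and $H\in\Cc$. Lemma \ref{lem:adm}, Proposition \ref{prop:vert} and Corollary \ref{cor:v0}, applied to all markings, give $\theta_v(A)\le0$. Lemmas \ref{lem:HN}(a) and \ref{lem:up}(a) give $H(c_1(A)+\frac{r(A)}2K)\le0$, by continuity in $H$. So $\theta_N(A)\le0$ by \eqref{eq:affine}, a contradiction.

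Every $N\in\inte\Cc$ satisfies
\begin{equation}\label{eq:cone}
Nf>\tfrac y4,\qquad Nl>\tfrac y3,\qquad Nq>\tfrac y2\ \ (n\ge2),\qquad N^2\ge\tfrac{y^2}9 .
\end{equation}
The last inequality holds for $l,q,h$, and extends to $\Cc$ because $\sqrt{N^2}$ is concave there. By \eqref{eq:cone}, every class in $\inte\Cc$ of degree $y_1$ is low. So Lemma \ref{lem:up}(b) shows that $T$ is $N$-stable for all $N\in\inte\Cc$ with $y>y_1$.

Thus $T$ is semistable on the open set $U\cap\inte\sP$. It is stable there by Lemma \ref{lem:up}(b), applied to $N=(1-\varepsilon)N+\varepsilon N$. It is semistable on $U\cap\sP$ by (S1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B0}]
By \eqref{eq:N},
\[
N(\omega,0)=\frac K2+\frac{2\omega^2+3n-3}{2\deg\omega}\,\omega,\qquad y=\omega^2+12-2d .
\]
The stated inequalities say that $N(\omega,0)\in\Cc$. If $d\le4$ then $y>4$. By the non-strict form of \eqref{eq:cone}, all inequalities of Table \ref{tab:ineq} are then strict as soon as $N(\omega,0)\in\Cc$.
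\end{proof}

\begin{rem}\label{rem:rest}
Section 2 and Lemma \ref{lem:side} also apply to the other two del Pezzo surfaces, where the answer is essentially known. In both cases the pairs with $\omega(-K-2B)\le0$ are handled by (S2) and (S3).

On $\PP^1\times\PP^1$ we have $T=\OO(2f)\oplus\OO(2g)$, and all line bundles are stable \cite{AM,Mak}. So $T$ is never stable, and it is $N$-semistable exactly when $Nf=Ng$.

On $\PP^2$ write $N=\lambda l$. Then $T$ is stable for $\lambda>-2$, strictly semistable for $\lambda=-2$, and unstable for $\lambda<-2$; compare \cite[Section 9]{Hui}. Indeed, $\OO(1)\subset T$ has $\theta_N=-1-\frac\lambda2$. At $\lambda=-2$ we have $\theta_N=\chi(-\otimes\OO(-2))$, every subobject of $T$ in $\Bc_N$ is $\{-2l\}$-admissible, and $H^0(T(-2))=0$. The proof of Lemma \ref{lem:up}(b) gives the rest.
\end{rem}

\appendix
\section{The test classes}\label{app}

In Table \ref{tab:tests}, the symbol $m[D]$ means the class $D$ with weight $m$. We write $\eps_{123}=\eps_1+\eps_2+\eps_3$. The last column lists $\chi(L+D)$ in order. When a row names two line bundles, the values are the same for both.

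\begin{table}[htbp]
\small\centering
\caption{The classes used in Proposition \ref{prop:vert}.}\label{tab:tests}
\begin{tabular}{cclll}
\hline
$d$ & $v$ & $L$ & weighted classes $D$ & $\chi(L+D)$\\ \hline
$4$ & $\frac12l$ & $L_0,L_2$ & $3[e_2],\ [2l-e_{123}]$ & $0,1$\\
 & $\frac13q$ & $L_1$ & $[\eps_1],\ [g],\ [f-\eps_1]$ & $0,0,0$\\
 & $\frac15h$ & $L_1$ & $2[e_2],\ 2[l-e_2],\ [f]$ & $0,0,2$\\
 & & $L_2$ & $2[e_2],\ 2[l-e_2],\ [f]$ & $0,1,0$\\ \hline
$3$ & $\frac45l$ & $L_0,L_2$ & $3[e_{23}],\ 2[2l-e_{123}]$ & $0,0$\\
 & $\frac23q$ & $L_1$ & $[g+\eps_1],\ [f],\ [q-\eps_1]$ & $0,1,1$\\
 & $\frac13h$ & $L_1$ & $2[l],\ [f]$ & $1,1$\\
 & & $L_2$ & $[l],\ [l-e_2],\ [f+e_2]$ & $2,0,0$\\ \hline
$2$ & $\frac65l$ & $L_0,L_2$ & $2[e_{234}],\ 3[q]$ & $0,1$\\
 & $\frac34q$ & $L_1$ & $[\eps_{123}],\ 3[q-\eps_1]$ & $0,0$\\
 & $\frac37h$ & $L_1$ & $[e_{234}],\ 3[l],\ 3[q]$ & $0,0,2$\\
 & & $L_2$ & $[e_{234}],\ 3[l],\ 3[q]$ & $0,1,1$\\ \hline
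$1$ & $q$ & $L_1$ & $[q]$ & $1$\\
 & $\frac49h$ & $L_1$ & $3[l-K],\ 2[l+e_2],\ [f+e_2],\ 3[E'-e_2-l]$ & $0,0,0,0$\\
 & $\frac{14}{11}l$ & $L_0,L_2$ & $[q]$ & $0$\\
 & & $L_0$ & $[l+e_2],\ [E'-e_2-l]$ & $0,0$\\
 & & $L_2$ & $[l],\ [E'-l]$ & $0,0$\\ \hline
\end{tabular}
\end{table}

We check that $h^0(M)=\chi(M)$ for each class $M=L+D$ in the table. There are two special entries. For $d=4$, the class $L_2+2l-e_{123}$ is the sum of the disjoint exceptional curves $2l-e_{12345}$, $l-e_{12}$ and $l-e_{13}$, so $h^0=1$. For $d=1$, we have $L_0+E'-e_2-l=-e_2$, so $h^0=0$.

Every other $M$ has degree $0$, $1$ or $2$ and is not divisible by $2$. If $M$ is not effective, then $h^2(M)=0$ gives $\chi(M)\le0$, so $\chi(M)=0$. If $M$ is effective, its Zariski decomposition is $M=P+\sum m_iC_i$, where $P$ is nef and integral and the $C_i$ are disjoint exceptional curves orthogonal to $P$. Then
\[
h^0(M)=h^0(P)=\chi(P)=\chi(M)+\sum\binom{m_i}2 .
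\]
Since $\deg M\le2$ and $M\neq2C_i$, no $m_i$ exceeds $1$.

\end{document}
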